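\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{quest}{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\begin{document}
\title[Optimal regularity of additive eigenvalues]{The optimal regularity with respect to domains of the additive eigenvalues of viscous Hamilton--Jacobi equations}
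\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how smoothly the additive eigenvalue of $|Du|^p-f-\varepsilon\Delta u$ with state constraints depends on the domain. Let $1<p<\infty$, $q=p/(p-1)$ and $f\in\rC^s$, $s\ge0$. Along smooth deformations of a bounded $\rC^1$ domain, the eigenvalue has H\"older regularity of order $\min\{p,s+q+1\}$, or of order $s+q+1$ if $p$ is an even integer, up to a logarithm in one borderline case. This order cannot be increased for any $p$, any $s$ or any domain. For even $p$ and analytic data the eigenvalue is analytic. The regularity holds jointly in the domain and the discount factor, which yields higher-order expansions for the vanishing discount problem on changing domains.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain, $x_0\in\Omega$, $\varepsilon>0$, $1<p<\infty$ and $q=p/(p-1)$. For a discount factor $\lambda>0$, consider the state-constraint problem
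\begin{equation}\label{eq:disc}
\begin{cases}
\lambda u+|Du|^p-f-\varepsilon\Delta u\le0&\text{in }\Omega,\\
\lambda u+|Du|^p-f-\varepsilon\Delta u\ge0&\text{on }\overline\Omega.
\end{cases}
\end{equation}
Lasry and Lions \cite{LL} showed on smooth domains that, as $\lambda\to0^+$, $-\lambda u$ tends to the additive eigenvalue $c_\Omega$ and $u-u(x_0)$ tends to a solution of the ergodic problem. The discounted and the ergodic problem are both contained in the following problem for a pair $(w,c)$:
\begin{equation}\label{eq:main}\tag{$\lambda,\Omega$}
\begin{cases}
\lambda w+|Dw|^p-f-\varepsilon\Delta w\le c&\text{in }\Omega,\\
\lambda w+|Dw|^p-f-\varepsilon\Delta w\ge c&\text{on }\overline\Omega,
\end{cases}
\qquad w(x_0)=0.
\end{equation}
If $\lambda=0$ then $c=c_\Omega$, and if $\lambda>0$ then $u=w-c/\lambda$ solves \eqref{eq:disc}.

Bozorgnia, Kwon and Tu \cite{BKT} studied the map $t\mapsto c_{(1+t)\Omega}$ for $p>2$, $f\in\rC^1$ and a strictly star-shaped $\rC^2$ domain. They proved that it is Lipschitz and has one-sided derivatives at every point \cite[Theorem 1.2, Corollary 1.3]{BKT}. They also showed that it is semiconvex for semiconcave $f$ and smooth for constant $f$, and asked whether it is always differentiable \cite[Question 1]{BKT}. We find its exact order of regularity. Under their hypotheses this order is always greater than two.

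\subsection{Assumptions and main results}
We work in the following setting.
\begin{description}[style=multiline,labelwidth=1cm,leftmargin=1.6cm]
\item[$(\mathcal A_1)$] $\Omega$ is bounded, open and connected, with $\rC^1$ boundary.
\item[$(\mathcal A_2)$] $f$ is bounded and continuous on $\R^n$, and of class $\rC^s$ in a neighborhood of $\partial\Omega$ for some real $s\ge0$.
\item[$(\mathcal A_3)$] $\Omega_t=\Phi_t(\Omega)$ with $\Phi_t=\Id+\bV_t$, where $t\mapsto\bV_t$ is a $\rC^\infty$ map from a neighborhood of $0\in\R^N$ into $\rC^2_b(\R^n;\R^n)$ and $\bV_0=0$.
\end{description}
Dilations correspond to $\bV_t(x)=tx$ near $\overline\Omega$. For small $t$ and small $\lambda\ge0$, problem $(\lambda,\Omega_t)$ has a unique solution $(w_{t,\lambda},c(t,\lambda))$; see Definition \ref{def:sol} and Proposition \ref{prop:wp}. We write $c(t)=c(t,0)=c_{\Omega_t}$. Set
\[
p_*=\begin{cases}\infty&\text{if $p$ is an even integer},\\ p&\text{otherwise},\end{cases}
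\qquad\quad \sigma=\min\{p_*,\ s+q+1\},
\]
and write $\sigma=k+\alpha$ with $k\in\mathbb N$ and $0<\alpha\le1$. We call the case $\sigma=s+q+1\in\mathbb N$ \emph{critical}. Throughout, $K\subset\Omega$ is the closure of an arbitrary smooth open set.

\begin{thm}\label{thm:main}
Assume $(\mathcal A_1)$--$(\mathcal A_3)$, and let $S(t,\lambda)=\big(c(t,\lambda),w_{t,\lambda}|_K\big)\in\R\times\rC^1(K)$.
\begin{itemize}
\item[(i)] For some $\delta>0$, the map $S$ is of class $\rC^{k,\alpha}$ on $\{|t|\le\delta,\ 0\le\lambda\le\delta\}$. In the critical case, the Lipschitz modulus of its $k$-th derivatives is to be replaced by $r|\log r|$.
\item[(ii)] If $p$ is an even integer, $f$ is real analytic near $\partial\Omega$ and $t\mapsto\bV_t$ is real analytic, then $S$ extends to a real analytic map near $(0,0)$.
\end{itemize}
\end{thm}

The order $\sigma$ is optimal on every domain, already for the eigenvalue alone.

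\begin{thm}\label{thm:sharp}
Assume $(\mathcal A_1)$ and $(\mathcal A_3)$, with $N=1$ and $\partial_t\bV_t|_{t=0}\cdot\nu>0$ on $\partial\Omega$, where $\nu$ is the outward normal. Let $\bar c(t)$ be the eigenvalue for $f=0$.
\begin{itemize}
\item[(i)] If $p$ is not an even integer, there are $f\in\rC_c^\infty(\Omega)$, a $\rC^\infty$ function $\hat c$ and $A>0$ such that
\begin{equation}\label{eq:sing}
c(t)=\hat c(t)+A|t|^p+o(|t|^p)\qquad\text{as }t\to0.
\end{equation}
\item[(ii)] For every $s\ge0$ there is $f\in\rC^s_c(\R^n)$ such that, for small $t$,
\[
c(t)=\bar c(t)\quad\text{if }t\le0,\qquad c(t)\le\bar c(t)-\frac{t^{s+q+1}}{C|\log t|}\quad\text{if }t>0.
\]
\end{itemize}
Consequently, for all $p>1$ and $s\ge0$ there is $f\in\rC_c^s(\R^n)$ such that $c$ is not of class $\rC^{\sigma'}$ near $0$ for any $\sigma'>\sigma$.
\end{thm}

The star-shapedness condition of \cite{BKT} implies $x\cdot\nu>0$ on $\partial\Omega$. Both theorems therefore apply with $s=1$ at every dilate of $\Omega$, and they give the following.

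\begin{cor}\label{cor:BKT}
Under the hypotheses of \cite[Theorem 1.2]{BKT}, the map $t\mapsto c_{(1+t)\Omega}$ is locally of class $\rC^{k,\alpha}$, where
\[
k+\alpha=\begin{cases}p&\text{if }2<p\le2+\sqrt2,\\[2pt] 3+\dfrac1{p-1}&\text{if }p\ge2+\sqrt2,\end{cases}
\]
and this order is optimal. In particular, the map is always $\rC^2$. It is $\rC^3$ for all $f\in\rC^1$ if and only if $p>3$. It is $\rC^\infty$ for all $f\in\rC^\infty$ if and only if $p$ is an even integer.
\end{cor}

Next, let $u_{t,\lambda}$ be the solution of \eqref{eq:disc} on $\Omega_t$.

\begin{thm}\label{thm:discount}
Assume $(\mathcal A_1)$--$(\mathcal A_3)$. The map $U(t,\lambda)=u_{t,\lambda}+\lambda^{-1}c(t)\in\rC^1(K)$ is of class $\rC^{k-1,\alpha}$ up to $\lambda=0$, with the same modification in the critical case. It is real analytic under the hypotheses of Theorem \ref{thm:main}(ii). The limit $u^0=U(0,0)$ differs from $w_{0,0}$ by a constant. If $p\ge2$, then for all small $t$ and $\lambda>0$,
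\begin{equation}\label{eq:rate}
\Big\|u_{t,\lambda}+\frac{c_\Omega}{\lambda}-u^0+\frac{Dc(0)\cdot t}{\lambda}\Big\|_{\rC^1(K)}\le C\Big(\lambda+\frac{|t|^2}{\lambda}\Big).
\end{equation}
\end{thm}

For dilations with $t/\lambda\to\gamma$, the convergence of $u_{t,\lambda}+\lambda^{-1}c_\Omega$ is \cite[Theorem 1.1]{BKT}. Along $t=\gamma\lambda$, Theorems \ref{thm:main} and \ref{thm:discount} expand this function on $K$ in powers of $\lambda$. The remainder is $O(\lambda^{\sigma-1})$ outside the critical case, and the series converges in the analytic case.

\subsection{Contributions}
The classical way to prove smooth dependence on a domain is to pull the equation back by $\Phi_t$ and to apply the implicit function theorem \cite{HP}. Here the linearized operator has a drift of size $1/d$, where $d$ is the distance to the boundary. Moreover, $t\mapsto f\circ\Phi_t$ has only $s$ derivatives, so this argument misses the additional $q+1$. Our proof has three ingredients.
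\begin{itemize}
\item[(i)] We invert the linearized operator in scale-invariant norms. We then show that a source of size $d^{-q}$ in a boundary layer of width $h$ has an effect of size only $h$ in the interior.
\item[(ii)] For $|t|\lesssim h$ we deform only this layer, and we mollify $f$ only there. Mollification changes $f$ by $h^s$, and hence the eigenvalue by $h^{s+q+1}$. The resulting smooth approximations are summed over dyadic $h$, as in Bernstein's inverse theorem of approximation theory.
\item[(iii)] The singularity of $|\xi|^p$ at $\xi=0$ matters only in the interior. There we replace $|\xi|^p$ by a Taylor polynomial, at a cost $h^p$.
\end{itemize}
Theorem \ref{thm:sharp} shows that both errors actually occur.

\subsection{Literature}
Monotonicity and continuity of $c_\Omega$ for $1<p\le2$ are proved in \cite{BPT}. Changing domains for first-order equations are treated in \cite{Tu,TZ}, and the stability of effective Hamiltonians of perforated domains in \cite{HT}. The proofs in \cite{BKT} rest on the viscosity Mather measures of \cite{IMT}, which we do not use. For $p=2$, the Hopf--Cole transform identifies $-c_\Omega$ with a principal Dirichlet eigenvalue, whose smooth dependence on the domain for smooth data is classical \cite{HP}.

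The boundary asymptotics of the gradient are due to Porretta and V\'eron \cite{PV} for $p\le2$. For $p>2$ they were conjectured in \cite{LL} and recently proved by Nikitin \cite{Ni} using stochastic control. We need them uniformly over families of $\rC^1$ domains, so we include a proof, without claiming the asymptotics as new. Like the arguments of \cite{PV,FPS,Ni}, it reduces a half-space limit to one variable. Gradient bounds for operators with drift of size $1/d$ on smooth domains were obtained in \cite{LP} by Bernstein's method. We use instead the scaling method of Simon \cite{Si}.

\subsection{Organization of the paper}
Section \ref{sec:pre} collects the basic facts on \eqref{eq:main}, and Section \ref{sec:lin} treats the linearized problem. Theorems \ref{thm:main}, \ref{thm:discount} and \ref{thm:sharp} are proved in Sections \ref{sec:reg}, \ref{sec:disc} and \ref{sec:sharp}, respectively. The boundary asymptotics are proved in Appendix \ref{app}.

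\section{Preliminaries}\label{sec:pre}

Replacing $(w,\lambda,f,c)$ by $(\varepsilon^{1-q}w,\lambda/\varepsilon,\varepsilon^{-q}f,\varepsilon^{-q}c)$, we take the viscosity equal to $1$, which frees the letter $\varepsilon$. We assume $0\le\lambda\le1$, and set $H(\xi)=|\xi|^p$ and $\kappa=(q-1)^{q-1}$. For $x\in\R^n$, let $d(x)=\operatorname{dist}(x,\partial\Omega)$, and let $\nu(x)$ be the outward unit normal at a nearest boundary point. Note that
\begin{equation}\label{eq:hom}
d^qH(\xi)=H(d^{q-1}\xi),\qquad d\,DH(\xi)=DH(d^{q-1}\xi),\qquad DH(\kappa\nu)=q\nu.
\end{equation}

\subsection{Settings for problems on changing domains}
A family of domains is \emph{uniformly $\rC^1$} if they are connected, have bounded diameters, contain a fixed ball about $x_0$, and have boundary charts of a fixed size whose gradients have a common modulus of continuity. The domains $\Omega_t$, for small $t$, form such a family. The following standard facts hold uniformly in such a family.
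\begin{itemize}
\item[(G1)] There is $\rho\in\rC^\infty(\Omega)$ with $\rho\asymp d$ and $|D\rho|+d|D^2\rho|\le C$, such that $\rho/d\to1$, $D\rho+\nu\to0$ and $dD^2\rho\to0$ as $d\to0$.
\item[(G2)] Any $x,y\in\Omega$ are joined by a curve $\Gamma:[0,l]\to\Omega$, parametrized by arc length, with $l\le C|x-y|$ and $Cd(\Gamma(r))\ge\min\{d(x)+r,\ d(y)+l-r\}$.
\item[(G3)] There is a smooth vector field $\mathbf X$ with $\|\mathbf X\|_{\rC^2}\le C$ and $\mathbf X\cdot\nu\ge1$ near $\partial\Omega$.
\end{itemize}
For (G1), average $d$ against a radial mollifier whose radius is a small multiple of the regularized distance of \cite[Chapter VI]{St}, and use that $Dd=-\nu$ a.e. For large $j$, the smooth domains $\Omega^j=\{\rho>1/j\}$ are again uniformly $\rC^1$. By (G2),
\begin{equation}\label{eq:int}
v(x_0)=0,\quad |Dv|\le d^{-\beta}\quad\Longrightarrow\quad|v|\le C_\mu d^{-\mu}\quad\text{whenever }\mu>0,\ \mu\ge\beta-1.
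\end{equation}

Constants, boundary neighborhoods and limits as $d\to0$ in the estimates below are uniform over such a family, over $\lambda\in[0,1]$, and over data with common bounds.

For operators $-\Delta+b\cdot D$ with $b\in L^\infty_{\rm loc}$, acting on $W^{2,n+1}_{\rm loc}$, we use the maximum principles, Harnack's inequality and the interior estimates of \cite[Chapters 8 and 9]{GT}. In particular, a function $W$ has no local minimum at a point near which $-\Delta W+b\cdot DW>0$ a.e.

\subsection{State-constraint solutions}
\begin{defn}\label{def:sol}
A pair $(w,c)$ solves \eqref{eq:main} if the following hold. First, $w\in W^{2,n+1}_{\rm loc}(\Omega)$ is bounded below, $w(x_0)=0$, and $\lambda w+H(Dw)-\Delta w=f+c$ a.e. Second, the lower semicontinuous extension $w:\overline\Omega\to(-\infty,\infty]$ satisfies
\[
\lambda w(x)+H(D\varphi(x))-\Delta\varphi(x)\ge f(x)+c
\]
whenever $\varphi$ is $\rC^2$ near $x\in\overline\Omega$ and $w-\varphi$ has a finite local minimum over $\overline\Omega$ at $x$.
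\end{defn}

At interior points the inequality follows from the equation. On smooth domains solutions exist by \cite[Sections II, IV--VI]{LL}. They blow up at the boundary if $p\le2$. If $p>2$, they are the viscosity solutions considered in \cite{BKT}. The next proposition is proved in Appendix \ref{app}.

\begin{prop}\label{prop:asym}
Every solution of \eqref{eq:main} satisfies $|c|\le C$, $|Dw|\le Cd^{1-q}$ and
\[
d^{q-1}Dw-\kappa\nu\to0\qquad\text{as }d\to0.
\]
If $f=0$ and $\lambda=0$, then also $|D^2w|\le Cd^{-q}$ and $d^qD^2w-(q-1)\kappa\,\nu\otimes\nu\to0$.
\end{prop}

\begin{lem}\label{lem:liou}
Let $0<\mu<q-1$ and $\cL=-\Delta+b\cdot D$, where $b\in L^\infty_{\rm loc}(\Omega)$ and $\limsup_{d\to0}|db-q\nu|<q-1-\mu$. Then $\cL\rho^{-\mu}\ge d^{-\mu-2}/C$ near $\partial\Omega$. Moreover, if $v\in W^{2,n+1}_{\rm loc}(\Omega)$ and $v=o(d^{-\mu})$, then the following hold.
\begin{itemize}
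\item[(i)] If $\cL v\ge0$, then $v$ is constant.
\item[(ii)] If $\lambda v+\cL v=a$ with $\lambda\ge0$, $a\in\R$ and $v(x_0)=0$, then $v=0$ and $a=0$.
\end{itemize}
\end{lem}
\begin{proof}
Put $B=\rho^{-\mu}$. The first claim follows from (G1) and
\[
\cL B=\mu\rho^{-\mu-2}\big(-\rho\,b\cdot D\rho-(\mu+1)|D\rho|^2+\rho\Delta\rho\big).
\]
In (i), the function $v+\varepsilon B$ tends to $+\infty$ at $\partial\Omega$, and so attains its minimum in a compact set independent of $\varepsilon>0$. Letting $\varepsilon\to0$, we see that $v$ has an interior minimum. Hence it is constant.

For $\lambda=0$, part (ii) follows from (i) applied to $v$ or $-v$. For $\lambda>0$, the functions $W=\pm(v-a/\lambda)+\varepsilon B$ satisfy $\cL W\ge-\lambda W-C\varepsilon$, so $\min W\ge-C\varepsilon/\lambda$. Thus $v\equiv a/\lambda$, and both sides vanish.
\end{proof}

Fix $\mu_0\in(\max\{0,q-2\},q-1)$. Choose $\eta_0\in(0,\kappa/2)$ such that $|DH(\xi)-qe|\le(q-1-\mu_0)/2$ whenever $|e|=1$ and $|\xi-\kappa e|\le\eta_0$.

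\begin{defn}
A function $w\in W^{2,n+1}_{\rm loc}(\Omega)$ is \emph{admissible} if $w(x_0)=0$ and $|d^{q-1}Dw-\kappa\nu|\le\eta_0$ in some neighborhood of $\partial\Omega$.
\end{defn}

\begin{prop}\label{prop:wp}
Assume $(\mathcal A_1)$ and $(\mathcal A_2)$.
\begin{itemize}
\item[(i)] Let $\widehat H(x,\xi)$ be measurable in $x$, locally Lipschitz in $\xi$ uniformly in $x$, and equal to $H(\xi)$ for $x$ near $\partial\Omega$. For a given $F$, the equation $\lambda w+\widehat H(x,Dw)-\Delta w=F+c$ has at most one solution $(w,c)$ with $w$ admissible.
\item[(ii)] If $w$ is admissible and $\lambda w+H(Dw)-\Delta w=f+c$ a.e., then $(w,c)$ solves \eqref{eq:main}.
\item[(iii)] Problem \eqref{eq:main} has exactly one solution.
\end{itemize}
\end{prop}
\begin{proof}
(i) The difference $v=w_1-w_2$ of two solutions satisfies $\lambda v-\Delta v+b\cdot Dv=c_1-c_2$ with $b\in L^\infty_{\rm loc}$. Near $\partial\Omega$ we have $b=\int_0^1DH(Dw_2+\theta Dv)\,d\theta$. By \eqref{eq:hom} and \eqref{eq:int}, Lemma \ref{lem:liou}(ii) applies with $\mu=\mu_0$.

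(ii) Integrate $Dw$ along normal segments. If $p\le2$, then $w\to+\infty$ at $\partial\Omega$. If $p>2$, then $w\in\rC(\overline\Omega)$ and $w(z-r\nu(z))\le w(z)-r^{2-q}/C$ for $z\in\partial\Omega$ and small $r>0$. In both cases no test function touches $w$ from below on $\partial\Omega$.

(iii) Uniqueness follows from (i) and Proposition \ref{prop:asym}. For existence, take the solutions on $\Omega^j$. Proposition \ref{prop:asym} holds for them uniformly in $j$. By interior estimates, a subsequence converges in $\rC^1_{\rm loc}(\Omega)$ to an admissible solution of the equation, and (ii) applies.
\end{proof}

\section{The linearized problem}\label{sec:lin}

\subsection{Solvability in weighted spaces}
For $x\in\Omega$, let $B_x=B(x,d(x)/2)$ and
\[
[g](x)=\Big(\frac1{|B_x|}\int_{B_x}|g|^{n+1}\Big)^{\frac1{n+1}},\qquad \cD v=|Dv|+d\,[D^2v].
\]
Let $\cX_\beta$ be the Banach space of $v\in W^{2,n+1}_{\rm loc}(\Omega)$ with $v(x_0)=0$ and finite norm $\sup_\Omega d^\beta\cD v$. Let $\cY_\beta$ be the space of $g$ with finite norm $\sup_\Omega d^{\beta+1}[g]$. If $\cL=-\Delta+b\cdot D$ and $d|b|\le C$, the scaled interior estimate reads
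\begin{equation}\label{eq:interior}
\cD v(x)\le Cd(x)^{-1}\operatorname*{osc}_{\frac32B_x}v+Cd(x)\sup_{\frac32B_x}\,[\cL v].
\end{equation}
In particular, solutions of \eqref{eq:main} are bounded in $\cX_{q-1}$.

\begin{prop}\label{prop:lin}
Let $0<\beta<q$. Assume that $d|b|\le C$ and that $db-q\nu\to0$ as $d\to0$. For every $g\in\cY_\beta$ there is a unique $(v,a)\in\cX_\beta\times\R$ with $\cL v=g+a$, and
\[
\|v\|_{\cX_\beta}+|a|\le C\|g\|_{\cY_\beta}.
\]
\end{prop}
\begin{proof}
Uniqueness follows from \eqref{eq:int} and Lemma \ref{lem:liou}, with $\mu$ close to $q-1$. We prove existence and the estimate in three steps.

\step{1} We reduce to pointwise bounded sources. Let $\|g\|_{\cY_\beta}=1$. Cover $\Omega$ by balls $B_i=B(x_i,d(x_i)/8)$ whose doubles have bounded overlap. Write $g=\sum g_i$, where the $g_i$ are the restrictions of $g$ to disjoint subsets of the $B_i$. Solve $-\Delta v_i=g_i$ in $2B_i$ with zero boundary values, and take standard cutoffs $\chi_i\in\rC_c^\infty(2B_i)$ equal to $1$ on $B_i$. Then $v^*=\sum\chi_iv_i$ satisfies $\cD v^*\le Cd^{-\beta}$ and $|\cL v^*-g|\le Cd^{-\beta-1}$. We may therefore assume $|g|\le d^{-\beta-1}$.

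\step{2} Let $1<\beta<q$ and $B=\rho^{1-\beta}$. By Lemma \ref{lem:liou}, $\cL B\ge d^{-\beta-1}/C$ on some layer $\{d<d_0\}$. The Neumann problem
\[
\cL v=g+a\ \text{ in }\Omega^j,\qquad \partial_\nu v=0\ \text{ on }\partial\Omega^j,\qquad v(x_0)=0
\]
is solvable for $(v,a)$ by the Fredholm alternative, since the strong maximum principle and Hopf's lemma give uniqueness.

For $A>0$, the function $W=\pm v+AB$ has positive outward derivative on $\partial\Omega^j$. So it attains its minimum at an interior point $\bar x$. For a large fixed $A$ we have $\cL W\ge\pm a-C$ in $\Omega^j$, whence $|a|\le C$. After enlarging $A$ we have $\cL W>0$ on $\{d<d_0\}$, so $d(\bar x)\ge d_0$. Apply Harnack's inequality to $W-W(\bar x)\ge0$ along a curve from $\bar x$ to $x_0$ given by (G2), near which $|\cL W|\le C$. This gives $W(x_0)-W(\bar x)\le C$. Hence $W\ge-C$, and so $|v|\le Cd^{1-\beta}$. We let $j\to\infty$ and use \eqref{eq:interior}.

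\step{3} Let $0<\beta\le1$. Fix $\beta'\in(1,q)$, and let $(v,a)$ be the solution in $\cX_{\beta'}\times\R$. Put $\phi_\varepsilon(r)=r^{-\beta}+\varepsilon r^{-\beta'}$. By \eqref{eq:interior}, it suffices to bound the finite quantity $\sup|Dv|/\phi_\varepsilon(d)$ by $C\|g\|_{\cY_\beta}$, uniformly in $\varepsilon\in(0,1)$.

Suppose this fails along a sequence, in which the domain and the drift may also vary. We normalize so that $\sup|Dv_j|/\phi_{\varepsilon_j}(d)=1$ and $\|g_j\|_{\cY_\beta}\to0$. Choose $x_j$ at which the quotient is at least $1/2$. By Step 2, $a_j\to0$ and $r_j=d(x_j)\to0$. Choose coordinates in which $x_j=r_je_n$ and the origin is a nearest boundary point. By interior estimates, a subsequence of
\[
\frac{v_j(r_jy)-v_j(x_j)}{r_j\phi_{\varepsilon_j}(r_j)}
\]
converges in $\rC^1_{\rm loc}(\{y_n>0\})$ to a function $V$ with
\[
\Delta V+\frac q{y_n}\partial_nV=0,\qquad|DV|\le y_n^{-\beta}+y_n^{-\beta'},\qquad|DV(e_n)|\ge\tfrac12.
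\]
The function $Y=\partial_nV/y_n$ solves $\Delta Y+(q+2)y_n^{-1}\partial_nY=0$. With $y=(y',y_n)$, so does
\[
Y_R=y_n^{-q-1}+|y'|^2+\frac{n-1}{q+3}(R^2-y_n^2).
\]
Since $\beta,\beta'<q$, the maximum principle gives $|Y|\le\eta Y_R+R^{-\beta-1}+R^{-\beta'-1}$ in $\{0<y_n<R\}$ for every $\eta>0$. Letting $\eta\to0$ and then $R\to\infty$, we find $\partial_nV=0$. As $DV\to0$ when $y_n\to\infty$, it follows that $DV=0$, a contradiction.
\end{proof}

\subsection{Sources in a boundary layer}
From now on, $(u,c_0)$ solves $(\lambda_0,\Omega)$ for some $\lambda_0\in[0,1]$, and
\[
b=DH(Du),\qquad\cL=-\Delta+b\cdot D.
\]
Proposition \ref{prop:lin} applies, by Proposition \ref{prop:asym} and \eqref{eq:hom}. We write $\cT g=(v,a)$ for the solution it provides. We first construct a barrier with the endpoint exponent $\mu=q-1$, which Lemma \ref{lem:liou} excludes.

\begin{lem}\label{lem:Z}
There are $d_0>0$ and $Z\in\rC^2(\Omega)$ such that $Z\asymp d^{1-q}$ and $|\cL Z|\le Cd^{-q-1}$ in $\Omega$, and
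\[
|DZ|\ge d^{-q}/C,\qquad\cL Z\ge1\qquad\text{on }\{d<d_0\}.
\]
\end{lem}
\begin{proof}
Let $\bar u$ solve $(0,\Omega)$ with $f=0$, and let $\bar b=DH(D\bar u)$. The difference $u-\bar u\in\cX_{q-1}$ solves a linear equation of the type in Proposition \ref{prop:lin}. Its source is $f-\lambda_0u=O(d^{1-q})$, which belongs to $\cY_{\mu_0}$. Existence in $\cX_{\mu_0}$ and uniqueness in $\cX_{q-1}$ give $|D(u-\bar u)|\le Cd^{-\mu_0}$. By \eqref{eq:hom},
\[
|b-\bar b|\le Cd^{\gamma-1}\quad\text{near }\partial\Omega,\qquad\gamma=q-1-\mu_0\in(0,1).
\]
Near $\partial\Omega$ we have $D\bar u\ne0$, so $\bar u$ is smooth and $(-\Delta+\bar b\cdot D)D\bar u=0$. By Proposition \ref{prop:asym}, the function $Z_0=\mathbf X\cdot D\bar u$ satisfies there
\[
Z_0\asymp d^{1-q},\qquad|DZ_0|\asymp d^{-q},\qquad(-\Delta+\bar b\cdot D)Z_0=O(d^{-q}).
\]
Hence $\cL Z_0=O(d^{\gamma-q-1})$. Choose $\theta\in(0,1)$ with $(q-1)(1-\theta)<\gamma$. Then
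\[
\cL(Z_0+Z_0^\theta)=(1+\theta Z_0^{\theta-1})\cL Z_0+\theta(1-\theta)Z_0^{\theta-2}|DZ_0|^2.
\]
The last term is comparable to $d^{(q-1)(1-\theta)-q-1}$, so it dominates as $d\to0$. We obtain $Z$ by joining $Z_0+Z_0^\theta$ to the constant $1$ with a cutoff.
\end{proof}

\begin{lem}\label{lem:loc}
If $\|g\|_{\cY_{q-1}}\le1$ and $g=0$ on $\{d>R\}$, then $(v,a)=\cT g$ satisfies
\[
|a|\le CR,\qquad\cD v\le Cd^{1-q}\min\{1,R/d\}.
\]
\end{lem}
\begin{proof}
Proposition \ref{prop:lin} gives $|a|\le C$ and $\cD v\le Cd^{1-q}$, so we may assume that $R$ is small compared with $d_0$. By \eqref{eq:int}, $v=o(Z)$. Thus $W=\pm v+ARZ$ attains its minimum at some $\bar x\in\Omega$, where $|Dv|=AR|DZ|$.

If $d(\bar x)\le2R$, this identity gives $AR\le Cd(\bar x)\le2CR$. So for $A$ large we have $d(\bar x)>2R$, and $\cL W=\pm a+AR\,\cL Z$ near $\bar x$. Since $\cL Z\ge-C$, we conclude that $|a|\le CR$.

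After enlarging $A$, the inequality $\cL Z\ge1$ forces $d(\bar x)\ge d_0$. The curve from $\bar x$ to $x_0$ in (G2) stays away from $\{d\le R\}$, and $|\cL W|\le CR$ near it. Harnack's inequality gives $W(x_0)-W(\bar x)\le CR$, and so $|v|\le CRd^{1-q}$. It remains to apply \eqref{eq:interior} where $d>8R$.
\end{proof}

For $0<h\le1$ set $\omega=h/(h+d)$, and define spaces $\cX^h$ and $\cY^h$ by the norms
\[
\|(v,a)\|_{\cX^h}=\frac{|a|}h+\sup_\Omega\frac{d^{q-1}\cD v}{\omega},\qquad
\|g\|_{\cY^h}=\sup_\Omega\frac{d^q[g]}{\omega^2+h},
\]
again with $v(x_0)=0$. Since $\omega\le h/d$, \eqref{eq:int} gives
\begin{equation}\label{eq:gain}
|a|+d^{q-1}|v|+d^q|Dv|\le Ch\,\|(v,a)\|_{\cX^h}.
\end{equation}

\begin{prop}\label{prop:T}
The norm of $\cT:\cY^h\to\cX^h$ is bounded independently of $h$.
\end{prop}
\begin{proof}
Let $\|g\|_{\cY^h}=1$. The part of $g$ on $\{d>\sqrt h\}$ has $\cY_{q-1}$ norm at most $Ch$. Since $h\le C\omega$, Proposition \ref{prop:lin} handles this part. Split the rest into $g_0$, supported in $\{d\le h\}$, and finitely many $g_j$, supported in $\{2^{j-1}h<d\le2^jh\}$. Then $\|g_j\|_{\cY_{q-1}}\le C4^{-j}$. Lemma \ref{lem:loc} with $R=2^jh$ gives $\|\cT g_j\|_{\cX^h}\le C2^{-j}$, and we sum over $j$.
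\end{proof}

\section{The regularity of the additive eigenvalue}\label{sec:reg}

We expand $S$ at an arbitrary base point $(t_0,\lambda_0)$ near the origin, with $\lambda_0\ge0$. All constants will be independent of the base point. We rename $\Omega_{t_0}$ as $\Omega$ and $(\bV_{t_0+t}-\bV_{t_0})\circ\Phi_{t_0}^{-1}$ as $\bV_t$. This preserves the assumptions with uniform bounds, so we may take $t_0=0$.

\subsection{The approximate problems}
We modify in turn the Hamiltonian, the function $f$ and the deformation.

Choose $d_1>0$ such that $\cK=\{x\in\Omega:d(x)\ge d_1\}$ contains $K\cup\{x_0\}$ and $|d^{q-1}Du-\kappa\nu|\le\eta_0/2$ on $\Omega\setminus\cK$. Let $\widehat H(x,\cdot)=H$ if $x\notin\cK$ or if $p$ is an even integer. Otherwise, let $\widehat H(x,\cdot)$ be the Taylor polynomial of $H$ of degree $\lfloor p\rfloor$ at $Du(x)$, taken to be $0$ if $Du(x)=0$. Its coefficients are bounded. The remainder
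\[
\cR(x,\xi)=H(Du+\xi)-\widehat H(x,Du+\xi)
\]
vanishes for $x\notin\cK$, and
\begin{equation}\label{eq:R}
|\cR(x,\xi)|\le C|\xi|^p,\qquad|D_\xi\cR(x,\xi)|\le C|\xi|^{p-1}.
\end{equation}
Indeed, this follows from Taylor's theorem if $|\xi|<|Du|/2$, and by estimating each term separately otherwise.

Let $h>0$ be small, with $16h<d_1$. Choose $\chi_h\in\rC^\infty(\R^n;[0,1])$ equal to $1$ on $\{d\le h\}$ and to $0$ on $\{d\ge2h\}$, with $|D^j\chi_h|\le C_jh^{-j}$. Let $f_h$ be the mollification of $f$ at scale $h$ by a kernel whose moments of orders $1,\dots,\lfloor s\rfloor$ vanish. Set
\[
F_h=f+\chi_{4h}(f_h-f),\qquad G_h=h^{-s}(F_{h/2}-F_h).
\]
Then $F_h-f$ and $G_h$ are supported in $\{d\le8h\}$, and by $(\mathcal A_2)$,
\begin{equation}\label{eq:F}
|F_h-f|\le Ch^s,\quad|G_h|\le C,\qquad |D^jF_h|+|D^jG_h|\le C_jh^{-j}\ \text{ on }\{d<2h\}.
\end{equation}
For small $\zeta=(\tau,\ell,\vartheta)\in\R^N\times\R\times\R$, consider
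\begin{equation}\label{eq:approx}
(\lambda_0+h\ell)w+\widehat H(x,Dw)-\Delta w=F_h+\vartheta h^{-q}G_h+c\qquad\text{in }\Omega_{h\tau}.
\end{equation}

We pull this equation back by
\begin{equation}\label{eq:Psi}
\Psi=\Id+\chi_h\bV_{h\tau}.
\end{equation}
Since $|D\Psi-I|\le C|\tau|$, this is a $\rC^2$ diffeomorphism of $\R^n$ for small $\tau$. It is the identity outside $\{d<2h\}$, so it preserves this layer. Moreover, $\Phi_{h\tau}^{-1}\circ\Psi$ is the identity near $\partial\Omega$, so $\Psi(\Omega)=\Omega_{h\tau}$. Write $w\circ\Psi=u+v$ and $c=c_0+a$. Then
\[
(Dw)\circ\Psi=JD(u+v),\qquad(\Delta w)\circ\Psi=M:D^2(u+v)+E\cdot D(u+v),
\]
where $J=(D\Psi)^{-T}$, $M=J^TJ$ and $E=(\Delta\Psi^{-1})\circ\Psi$. Put
\[
\xi=Dv+(J-I)D(u+v),\qquad Q(x,\xi)=\widehat H(x,Du+\xi)-H(Du)-b\cdot\xi.
\]
Subtracting the equation for $u$, we see that \eqref{eq:approx} is equivalent to $\cL v=\cN(\zeta,v)+a$, where
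\begin{equation}\label{eq:N}
\begin{aligned}
\cN(\zeta,v)={}&(M-I):D^2(u+v)+E\cdot D(u+v)-b\cdot(J-I)D(u+v)\\
&-Q(x,\xi)-\lambda_0v-h\ell(u+v)\\
&+(F_h+\vartheta h^{-q}G_h)\circ\Psi-f.
\end{aligned}
\end{equation}
The equation in $(\lambda_0+h\ell,\Omega_{h\tau})$ corresponds in the same way to
\begin{equation}\label{eq:Nstar}
\cN^*(\tau,\ell,v)=\cN(\tau,\ell,0,v)+(f-F_h)\circ\Psi-\cR(x,Dv).
\end{equation}

We call a map \emph{uniformly smooth} if it is $\rC^\infty$ on a ball about the origin, and both the radius and the bounds on its derivatives of each order are independent of $h$ and of the base point.

\begin{lem}\label{lem:N}
The map $\cN:\R^{N+2}\times\cX^h\to\cY^h$ is uniformly smooth, and
\[
\|\cN(0,0)\|_{\cY^h}\le Ch^{s+q},\qquad\|\partial_v\cN(0,0)\|\le C\lambda_0.
\]
On the unit ball of $\cX^h$, the sum of the last two terms in \eqref{eq:Nstar} has $\cY^h$ norm at most $C(h^{s+q}+h^{p_*-1})$, and its Lipschitz constant in $v$ is at most $Ch^{p_*-1}$. Here $h^\infty=0$.
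\end{lem}
\begin{proof}
The map $\tau\mapsto h^{-1}\bV_{h\tau}\in\rC^2_b$ is uniformly smooth. Hence $J-I$, $M-I$ and $hE$ are uniformly smooth functions of $\tau$ with values in $L^\infty$. They vanish at $\tau=0$ and are supported in $\{d\le2h\}$, where $\omega\ge1/3$ and $h^{-1}+|b|\le C/d$. This handles the first line of \eqref{eq:N}, which is affine in $v$.

For the same reasons, $\eta=d^{q-1}\xi/\omega$ is a uniformly smooth function of $(\tau,v)$ with values in $L^\infty$, and it vanishes at the origin. On $\Omega\setminus\cK$, \eqref{eq:hom} gives
\[
Q(x,\xi)=d^{-q}\omega^2\int_0^1(1-\theta)\,D^2H\big(d^{q-1}Du+\theta\omega\eta\big)[\eta,\eta]\,d\theta,
\]
and $\kappa/2\le|d^{q-1}Du|\le2\kappa$ there. On $\cK$, $Q$ is a polynomial in $\omega\eta$ with bounded coefficients and no terms of degree less than two. So $d^q\omega^{-2}Q$ is uniformly smooth with values in $L^\infty$, and it vanishes to second order at the origin.

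By \eqref{eq:gain}, $\|v\|_{\cY^h}\le C\|(v,a)\|_{\cX^h}$. Also $\|hu\|_{\cY^h}\le C$. This handles the discount terms.

A function $g$ supported in $\{d\le8h\}$ satisfies $\|g\|_{\cY^h}\le Ch^q\|g\|_\infty$. The last line of \eqref{eq:N} has this support and depends on $\tau$ only in $\{d<2h\}$. By \eqref{eq:F} it is uniformly smooth. The same inequality bounds $\cN(0,0)=F_h-f$ and $(f-F_h)\circ\Psi$ by $Ch^{s+q}$.

Finally, $\|g\|_{\cY^h}\le Ch^{-1}\|g\|_\infty$ for every $g$, and $|Dv|\le Ch\|(v,a)\|_{\cX^h}$ on $\cK$. With \eqref{eq:R}, this gives both bounds for $\cR(x,Dv)$.
\end{proof}

\begin{lem}\label{lem:fixed}
There are $\tau_0,h_0>0$ such that the following holds for all small $\lambda_0$, all $h\le h_0$ and $|\zeta|\le2\tau_0$. Equation \eqref{eq:approx} has a solution $(w,c)$ with $w$ admissible in $\Omega_{h\tau}$, and $\Sigma_h(\zeta)=(c,w|_K)$ satisfies
\begin{align}
\|D^j_\zeta\Sigma_h\|&\le C_jh\qquad\text{for all }j\ge1,\label{eq:Sig1}\\
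\|S(h\tau,\lambda_0+h\ell)-\Sigma_h(\tau,\ell,0)\|&\le Ch^\sigma\qquad\text{if }\lambda_0+h\ell\ge0.\label{eq:Sig2}
\end{align}
\end{lem}
\begin{proof}
By Proposition \ref{prop:T} and Lemma \ref{lem:N}, for small $\varepsilon$ and $\lambda_0$ the map $\cT\cN(\zeta,\cdot)$ has Lipschitz constant at most $1/4$ on the $\varepsilon$-ball of $\cX^h$, provided that $|\zeta|\le\varepsilon$. Taking $\tau_0$ and $h_0$ small, we make both $\cT\cN$ and $\cT\cN^*$ into $\frac12$-contractions of this ball.

Near $\partial\Omega$ we have $\Psi=\Phi_{h\tau}$, which changes distances, normals and gradients by a relative error $O(h|\tau|)$. Also $d^{q-1}|Dv|\le\varepsilon$ on the ball. So, for small $\varepsilon$ and $h_0$, both fixed points give admissible functions $w=(u+v)\circ\Psi^{-1}$. By Proposition \ref{prop:wp}, the fixed point of $\cT\cN^*$ gives the solution of $(\lambda_0+h\ell,\Omega_{h\tau})$ when $\lambda_0+h\ell\ge0$.

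The fixed point of $\cT\cN$ is a uniformly smooth function of $\zeta$, by the implicit function theorem. For $\vartheta=0$, the two fixed points are at distance at most $C(h^{s+q}+h^{p_*-1})$ in $\cX^h$. Since $\Psi$ is the identity near $K$, \eqref{eq:gain} supplies the additional factor $h$ in \eqref{eq:Sig1} and \eqref{eq:Sig2}.
\end{proof}

\subsection{Summation over scales}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Theta(r)=r^\sigma$, or $\Theta(r)=r^\sigma|\log r|$ in the critical case. Put $\sigma_1=s+q+1$ and $z=(t,\lambda-\lambda_0)$. We may assume $h_0^{s+q}\le\tau_0$.

\step{1} We compare consecutive scales. For $|z|\le\tau_0h$ define
\[
S_h(z)=\Sigma_h(z/h,0),\qquad e_h(z)=\Sigma_h(z/h,h^{s+q})-\Sigma_h(z/h,0).
\]
By \eqref{eq:Sig1},
\begin{equation}\label{eq:e}
\|D^je_h\|\le C_jh^{\sigma_1-j}\qquad\text{for all }j\ge0.
\end{equation}
For $\vartheta=h^{s+q}$, the right-hand side of \eqref{eq:approx} is $F_{h/2}+c$. Since $\widehat H$ does not depend on $h$, Proposition \ref{prop:wp}(i) gives
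\[
S_{h/2}(z)=S_h(z)+e_h(z)\qquad\text{for }|z|\le\tau_0h/2,\ \lambda\ge0.
\]

\step{2} We construct the Taylor polynomial. Let $h_i=2^{-i}h_0$. Let $P_*$ and $P_i$ be the Taylor polynomials of degree $k$ at $z=0$ of $S_{h_0}$ and $e_{h_i}$. As $k<\sigma_1$, \eqref{eq:e} shows that $P=P_*+\sum_{i\ge0}P_i$ converges and has bounded coefficients.

Given a small $z\ne0$ with $\lambda\ge0$, choose $m$ with $\tau_0h_{m+1}<|z|\le\tau_0h_m$. Then $S_{h_m}(z)=S_{h_0}(z)+\sum_{i<m}e_{h_i}(z)$. By \eqref{eq:Sig2} and \eqref{eq:e},
\[
\|S(t,\lambda)-P(z)\|\le Ch_m^\sigma+C|z|^{k+1}\Big(1+\sum_{i<m}h_i^{\sigma_1-k-1}\Big)+C\sum_{i\ge m}\sum_{j\le k}h_i^{\sigma_1-j}|z|^j.
\]
The last term is $O(|z|^{\sigma_1})$. The middle term is $O(|z|^{\min\{k+1,\sigma_1\}})$ if $\sigma_1\ne k+1$, and $O(|z|^{\sigma_1}|\log|z||)$ if $\sigma_1=k+1$. In all cases,
\begin{equation}\label{eq:taylor}
\|S(t,\lambda)-P(z)\|\le C\,\Theta(|z|).
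\end{equation}

\step{3} We let the base point vary. For each base point $y$, \eqref{eq:taylor} provides a polynomial $P^y$ in the original variables $(t,\lambda)$, with uniform constants. If $|y-y'|=r$ is small, then $\|P^y-P^{y'}\|\le C\Theta(r)$ on a half-ball of radius $r$ centered at $y'$. By the equivalence of norms on polynomials,
\[
\|D^j(P^y-P^{y'})(y')\|\le C\Theta(r)r^{-j},\qquad0\le j\le k.
\]
By induction on $j$, $S$ is $k$ times differentiable with $D^jS(y)=D^jP^y(y)$. The case $j=k$ shows that $D^kS$ has modulus of continuity $C\Theta(r)r^{-k}$. This proves (i).

\step{4} For (ii), take the base point $(0,0)$, and fix $h$ so small that $f$ is analytic near $\{d\le2h\}$. Now $\cR=0$ and $Q$ is a polynomial in $\xi$. The functions $J$, $M$, $E$ and $f\circ\Psi$ are analytic in $\tau$ with values in $L^\infty$. Thus $\cN^*$ is analytic, and by the analytic implicit function theorem so is the fixed point of $\cT\cN^*$.
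\end{proof}

\section{The vanishing discount problem}\label{sec:disc}
\begin{proof}[Proof of Theorem \ref{thm:discount}]
Since $u_{t,\lambda}=w_{t,\lambda}-c(t,\lambda)/\lambda$, we have
\[
U(t,\lambda)=w_{t,\lambda}-\int_0^1\partial_\lambda c(t,\theta\lambda)\,d\theta.
\]
The regularity of $U$ follows from Theorem \ref{thm:main}, and $u^0=w_{0,0}-\partial_\lambda c(0,0)$. If $p\ge2$, then $\sigma>2$, so $U$ is $\rC^1$ and $c$ is $\rC^2$. Now \eqref{eq:rate} follows from the identity
\[
u_{t,\lambda}+\frac{c_\Omega}\lambda=U(t,\lambda)-\frac{c(t)-c(0)}\lambda
\]
and the inequality $|t|\le\lambda+|t|^2/\lambda$.
\end{proof}

\section{The optimality of the exponent}\label{sec:sharp}

In this section $\lambda=0$ and the hypotheses of Theorem \ref{thm:sharp} hold. We write $\dot\bV=\partial_t\bV_t|_{t=0}$, and $\bar u_t$ for the solution of $(0,\Omega_t)$ with $f=0$.

\subsection{The obstruction from critical points}
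\begin{lem}\label{lem:flat}
Let $f\in\rC_c^\infty(\Omega)$ and $u=w_{0,0}$. Then $c'(0)>0$. If $p$ is not an even integer and $u$ is constant on some ball, then \eqref{eq:sing} holds with $A>0$.
\end{lem}
\begin{proof}
By Schauder estimates, $u\in\rC^3(\Omega)$. We use Section \ref{sec:reg} at the base point $(0,0)$, with $\ell=\vartheta=0$ and a fixed $h$ so small that $F_h=f$. Let $(\hat v_\tau,\hat a_\tau)$ and $(v_\tau,a_\tau)$ be the fixed points of $\cT\cN$ and $\cT\cN^*$. Both are $O(|\tau|)$, and the first is smooth in $\tau$. Let $(\dot v,\dot a)$ be its derivative at $0$.

On the segment between the two fixed points, $\|\partial_v\cN\|=O(|\tau|)$. Subtracting their equations and using \eqref{eq:R}, we obtain
\begin{equation}\label{eq:diff}
(v_\tau-\hat v_\tau,\ a_\tau-\hat a_\tau)=-\cT\cR(\cdot,Dv_\tau)+O(|\tau|^{p+1})=O(|\tau|^p).
\end{equation}
In particular, $hc'(0)=\dot a$.

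The solution $(u+\hat v_\tau)\circ\Psi^{-1}$ of \eqref{eq:approx} is differentiable in $\rC^1_{\rm loc}(\Omega)$ at $\tau=0$, with derivative
\[
u'=\dot v-h\chi_h\dot\bV\cdot Du\in W^{2,n+1}_{\rm loc}(\Omega).
\]
Differentiating \eqref{eq:approx} in the sense of distributions gives $\cL u'=\dot a$. Near $\partial\Omega$ we have $\dot v=o(d^{1-q})$ and $\dot\bV\cdot Du\ge d^{1-q}/C$, so $u'\to-\infty$. Thus $u'$ is nonconstant and has an interior maximum. The strong maximum principle forces $\dot a>0$.

Suppose now that $p$ is not an even integer and $u$ is constant on a ball. This ball lies in $\cK$, and on it $b=0$ and $u'=\dot v$. Hence $-\Delta\dot v=\dot a>0$ there, and
\[
g=\mathbf 1_{\{Du=0\}}|D\dot v|^p
\]
is positive on a set of positive measure. By \eqref{eq:diff}, $Dv_\tau/\tau\to D\dot v$ uniformly on $\cK$. We have $\cR(x,\xi)=|\xi|^p$ if $Du(x)=0$, and $\cR(x,\xi)=o(|\xi|^p)$ as $\xi\to0$ otherwise. By dominated convergence, $|\tau|^{-p}\cR(\cdot,Dv_\tau)\to g$ in $L^{n+1}(\cK)$, and hence in $\cY^h$.

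Let $\cT g=(v,a)$. If $a\ge0$, then $\cL v\ge0$. By Lemma \ref{lem:liou}(i), $v$ is then constant and $g=-a\le0$, which is false. Thus $a<0$. Now \eqref{eq:diff} gives \eqref{eq:sing} with $\hat c(t)=c(0)+\hat a_{t/h}$ and $A=-ah^{-p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
The function $\bar u_0$ is smooth near $\partial\Omega$. For small $r>0$, let $u=\chi_r\bar u_0$ and $f=H(Du)-\Delta u-\bar c(0)$ in $\Omega$. Then $f\in\rC_c^\infty(\Omega)$, and we extend it by zero. By Proposition \ref{prop:wp}, $u=w_{0,0}$. Since $u$ vanishes near $x_0$, Lemma \ref{lem:flat} applies.
\end{proof}

\subsection{The obstruction from the data}
\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii) and of the final assertion]
Let $\varrho$ be the regularized distance to $\overline\Omega$ from \cite[Chapter VI]{St}. Set $f=0$ on $\overline\Omega$ and $f=\chi_r\varrho^s/|\log\varrho|$ outside, with $r$ small and fixed. Then $f\ge0$. Near $\partial\Omega$ we have $|D^jf|\le C_jd^{s-j}/|\log d|$, so $f\in\rC_c^s(\R^n)$.

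Since $\dot\bV\cdot\nu>0$, there is $a>0$ such that, for all small $t''<t'$,
\begin{equation}\label{eq:nested}
\overline\Omega_{t''}\subset\Omega_{t'},\qquad\operatorname{dist}(\overline\Omega_{t''},\partial\Omega_{t'})\ge4a(t'-t'').
\end{equation}
In particular, $c(t)=\bar c(t)$ for small $t\le0$.

Let $t>0$ be small and $h=at$. On the layer $\Lambda=\{x\in\Omega_t:\operatorname{dist}(x,\partial\Omega_t)\le2h\}$ we have $f\ge t^s/(C|\log t|)$. For a small fixed $\tau>0$, put $t'=t-\tau h$ and $t''=t-2\tau h$. The construction \eqref{eq:Psi}, based at $\Omega_t$, gives a diffeomorphism $\Psi$ with $\Psi(\Omega_t)=\Omega_{t''}$. It is the identity on $\Omega_t\setminus\Lambda$, and $|D\Psi|+t|D^2\Psi|\le C$.

By \eqref{eq:nested} and Proposition \ref{prop:asym}, the function $\psi=\bar u_{t'}\circ\Psi$ satisfies $|D\psi|\le Ct^{1-q}$ and $|D^2\psi|\le Ct^{-q}$ in $\Omega_t$. Therefore
\[
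H(D\psi)-\Delta\psi\le\bar c(t')+Ct^{-q}\mathbf 1_\Lambda\qquad\text{in }\Omega_t.
\]
Let $\theta=t^{s+q}/(C'|\log t|)$ with $C'$ large, and let $\varphi=(1-\theta)\bar u_t+\theta\psi$. By convexity,
\[
H(D\varphi)-\Delta\varphi\le f+(1-\theta)\bar c(t)+\theta\bar c(t')\qquad\text{in }\Omega_t.
\]
With $d$ and $\nu$ referring to $\Omega_t$, Proposition \ref{prop:asym} gives $d^{q-1}D(w_{t,0}-\varphi)-\theta\kappa\nu\to0$ at $\partial\Omega_t$. So $w_{t,0}-\varphi$ increases toward the boundary and has an interior minimum. Testing there, we get
\[
c(t)\le\bar c(t)-\theta\big(\bar c(t)-\bar c(t')\big).
\]
By Theorem \ref{thm:main} and Lemma \ref{lem:flat}, $\bar c$ is $\rC^1$ and $\bar c'(0)>0$. Hence $\bar c(t)-\bar c(t')\ge t/C$, which proves (ii).

For the final assertion, suppose first that $\sigma=p_*$, and take $f$ from (i). If $c$ were $\rC^{\sigma'}$ with $\sigma'>p$, then $A|t|^p$ would agree with a polynomial up to $o(|t|^p)$, which is impossible. For odd integers $p$ this also excludes $c\in\rC^p$. If $\sigma<p_*$, take $f$ from (ii). We may assume $\sigma<\sigma'<p_*$, so that $\bar c\in\rC^{\sigma'}$ by Theorem \ref{thm:main}. If also $c\in\rC^{\sigma'}$, then $c-\bar c=O(|t|^{\sigma'})$, because this difference vanishes for $t\le0$. This contradicts (ii).
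\end{proof}

We have not decided whether the logarithm in the critical case is necessary. That case does not occur in Corollary \ref{cor:BKT}. Our proof also relies on the blow-up limits of $\Omega$ being half-spaces, which leaves the following open.

\begin{quest}
Does Theorem \ref{thm:main} hold with the same exponent on every Lipschitz domain?
\end{quest}

\appendix
\section{The boundary behavior of state-constraint solutions}\label{app}

We use the following form of the gradient estimate of \cite{Li,LL}: if $w\in W^{2,n+1}_{\rm loc}(B_1)$, then
\begin{equation}\label{eq:bern}
|H(Dw)-\Delta w|\le M\ \text{ in }B_1\quad\Longrightarrow\quad|Dw|\le C(M)\ \text{ in }B_{1/2}.
\end{equation}
It follows from Lions' theorem \cite{Li} that classical solutions of $\Delta W=|DW|^p$ in $\R^n$ are constant. Indeed, suppose that $\max(3/4-|x|)|Dw_j|^{p-1}\to\infty$ along a sequence. Rescale by $r_j^{q-2}\big(w_j(x_j+r_jy)-w_j(x_j)\big)$, where $x_j$ is a maximum point and $r_j=|Dw_j(x_j)|^{1-p}$. A subsequence converges to an entire solution with $|DW(0)|=1$, a contradiction.

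\begin{proof}[Proof of Proposition \ref{prop:asym}]
Write $\langle y\rangle=(1+|y|^2)^{1/2}$.

\step{1} We prove the bounds. Testing with a constant at a minimum point of $w$ gives $\lambda w-c\ge-\|f\|_\infty$ in $\Omega$. Hence $\Delta w\ge-2\|f\|_\infty$. Multiply the equation by $\chi^q$, where $\chi$ is a radial cutoff in $B(x,d(x)/2)$. Young's inequality gives
\[
\int\chi^q(\lambda w-c-f)\le C\int|D\chi|^q.
\]
By the mean value inequality, $\lambda w-c\le Cd^{-q}$. Evaluating at $x_0$ gives $|c|\le C$, and the scaled form of \eqref{eq:bern} gives $|Dw|\le Cd^{1-q}$. By \eqref{eq:int}, $|w|\le Cd^{1-q}$.

\step{2} We pass to a half-space. Take any sequence of domains, data, solutions $w_j$ and points $x_j$ with $r_j=d(x_j)\to0$. Choose coordinates in which $x_j=r_je_n$ and the origin is a nearest boundary point. Set
\[
W_j(y)=r_j^{q-2}\big(w_j(r_jy)-w_j(x_j)\big),
\]
and let $d_j$ be the boundary distance in the rescaled domain. Then $|DW_j|\le Cd_j^{1-q}$, and $W_j$ is a state-constraint solution of
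\[
\lambda_jr_j^2W_j+H(DW_j)-\Delta W_j=o(1),
\]
where the right-hand side tends to zero uniformly. A subsequence converges in $\rC^1_{\rm loc}(\{y_n>0\})$ to a classical solution of $\Delta W=H(DW)$ with $|DW|\le Cy_n^{1-q}$. Fix $\gamma\in(\max\{0,2-q\},1)$. By (G2),
\begin{equation}\label{eq:sublin}
|W_j(y)|\le C_a\langle y\rangle^\gamma\qquad\text{where }d_j(y)\ge a>0.
\end{equation}

We also need a lower bound up to the boundary. Fix $R>1$. Let $\delta_j$ be the signed distance to the rescaled boundary, mollified at scale $1$. On $\{d_j\le R\}$ we have $|D\delta_j|\to1$ and $D^2\delta_j\to0$ uniformly. For small $\varepsilon=\varepsilon(R)$, any $0<\eta\le\varepsilon/(4n)$ and large $j$, the function $\psi_j=\varepsilon\delta_j^2-\eta\langle y\rangle$ therefore satisfies
\[
H(D\psi_j)-\Delta\psi_j\le-\varepsilon\qquad\text{on }\{d_j\le R\}.
\]
Minimize $W_j-\psi_j$ over the part of the closed rescaled domain where $d_j\le R$. Comparison with the value at $e_n$ shows that $W_j\le C_R$ at a minimum point. For large $j$, the supersolution inequality then forces $d_j=R$ at that point. By \eqref{eq:sublin},
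\begin{equation}\label{eq:lower}
W_j\ge-C_{R,\eta}-\eta\langle y\rangle\qquad\text{on }\{d_j\le R\}.
\end{equation}
Extend $W$ to $\{y_n\ge0\}$ as the lower half-relaxed limit of $W_j$. It takes values in $(-\infty,\infty]$ and inherits \eqref{eq:sublin} and \eqref{eq:lower}. By the usual stability argument, it is a viscosity supersolution on the closed half-space.

\step{3} We identify $W$. Let $e\cdot e_n>0$ and $0<\theta<1$. With $\varepsilon,\eta$ as above, set
\[
\psi=\varepsilon y_n^2-\eta\langle y\rangle,\qquad\varphi=\theta W(\cdot+e)+(1-\theta)\psi.
\]
By convexity, $\varphi$ is a $\rC^2$ strict subsolution on the slab $\{0\le y_n\le R\}$. By \eqref{eq:sublin}, and by \eqref{eq:lower} with a smaller $\eta$, we have $W-\varphi\to\infty$ at infinity in the slab. So $W-\varphi$ attains its minimum, necessarily on $\{y_n=R\}$. There
\[
W-\varphi=\theta\big(W-W(\cdot+e)\big)+(1-\theta)(W-\psi)\ge-C|e|R^{1-q}-(1-\theta)C_{R,\eta}.
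\]
Letting $\theta\to1$ and then $R\to\infty$ gives $W\ge W(\cdot+e)$ on $\{y_n\ge0\}$.

Since $e$ is arbitrary, $W$ is a nonincreasing function of $y_n$ in the open half-space. By the same inequality and lower semicontinuity, its boundary value is $W(0^+)$. From $W''=|W'|^p$ we get either $W'=0$, or $W'=-\kappa(y_n+a)^{1-q}$ with $a\ge0$. If $W'(0^+)$ were finite, the test function $(W'(0^+)-1)y_n+My_n^2$ with $M$ large would violate the supersolution inequality at $0$. Therefore $DW(e_n)=-\kappa e_n$. As the sequence was arbitrary, $d^{q-1}Dw-\kappa\nu\to0$ uniformly.

If $f=0$ and $\lambda=0$, Schauder estimates give $|D^2w|\le Cd^{-q}$ and the convergence $W_j\to W$ in $\rC^2_{\rm loc}$. The last assertion follows from $W''(1)=(q-1)\kappa$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BPT} G. Barles, A. Porretta and T. Tabet Tchamba, \emph{On the large time behavior of solutions of the Dirichlet problem for subquadratic viscous Hamilton--Jacobi equations}, J. Math. Pures Appl. 94 (2010).
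\bibitem{BKT} F. Bozorgnia, D. Kwon and S. N. T. Tu, \emph{The regularity with respect to domains of the additive eigenvalues of superquadratic Hamilton--Jacobi equation}, arXiv:2210.05544.
\bibitem{FPS} R. Filippucci, P. Pucci and Ph. Souplet, \emph{A Liouville-type theorem in a half-space and its applications to the gradient blow-up behavior for superquadratic diffusive Hamilton--Jacobi equations}, Comm. Partial Differential Equations 45 (2020).
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{HT} Y. Han and S. N. T. Tu, \emph{Effective Hamiltonians in perforated domains: inf-max formula and stability}, arXiv:2610.34910.
\bibitem{HP} A. Henrot and M. Pierre, \emph{Variation et optimisation de formes}, Springer, 2005.
\bibitem{IMT} H. Ishii, H. Mitake and H. V. Tran, \emph{The vanishing discount problem and viscosity Mather measures. Part 2: Boundary value problems}, J. Math. Pures Appl. 108 (2017).
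\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints. I. The model problem}, Math. Ann. 283 (1989).
\bibitem{LP} T. Leonori and A. Porretta, \emph{Gradient bounds for elliptic problems singular at the boundary}, Arch. Ration. Mech. Anal. 202 (2011).
\bibitem{Li} P.-L. Lions, \emph{Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre}, J. Analyse Math. 45 (1985).
\bibitem{Ni} S. E. Nikitin, \emph{Boundary gradient asymptotics for superquadratic viscous Hamilton--Jacobi equations via optimal control}, arXiv:2611.27484.
\bibitem{PV} A. Porretta and L. V\'eron, \emph{Asymptotic behaviour of the gradient of large solutions to some nonlinear elliptic equations}, Adv. Nonlinear Stud. 6 (2006).
\bibitem{Si} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997).
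\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\bibitem{Tu} S. N. T. Tu, \emph{Vanishing discount problem and the additive eigenvalues on changing domains}, arXiv:2006.15800.
\bibitem{TZ} S. N. T. Tu and J. Zhang, \emph{Generalized convergence of solutions for nonlinear Hamilton--Jacobi equations with state-constraint}, arXiv:2303.17058.
\end{thebibliography}

\end{document}
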